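# A short proof of the heavy-traffic limit for a network with mobile users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borst and Simatos proved that a network of queues whose users move independently of their service converges, in heavy traffic, to a reflected Brownian motion on a ray. We derive their theorem from two elementary lemmas and the classical limit for the M/M/1 queue. The proof uses no excursion theory, martingales or recurrence criteria. It also removes the assumption that the load is at most one. Their limit theorems for stationary distributions and sojourn times follow by short additional arguments.

## 1. Introduction

### The model and the theorem

Fix an irreducible generator $Q=(q_{jk})$ on $\{1,\dots,K\}$, with stationary law $\pi$. Users arrive at node $k$ in a Poisson stream of rate $\lambda_k\ge0$ and bring exponential service requirements of mean one. Until their service is complete, they move independently according to $Q$. Node $k$ shares its capacity $\mu_k\ge0$ equally among the users it holds. The occupancy vector $x(t)\in\mathbb N^K$ is a Markov chain with transitions

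$$
\begin{aligned}
y&\to y+e_k &&\text{at rate }\lambda_k,\\
y&\to y-e_k &&\text{at rate }\mu_k\mathbf 1_{\{y_k>0\}},\\
y&\to y-e_j+e_k &&\text{at rate }y_jq_{jk}\quad(j\ne k).
\end{aligned}
$$

Put $\bar\lambda=\sum_k\lambda_k$, $\bar\mu=\sum_k\mu_k$ and $\rho=\bar\lambda/\bar\mu$. We write $|y|=\sum_k y_k$ for the number of users, $\|\cdot\|$ for the $\ell^1$ norm, and $\mathbb E^y$ for expectation when $x(0)=y$. The reflection of a real path $f$ is
$$\Gamma f(t)=f(t)-\min\Big(0,\inf_{u\le t}f(u)\Big).$$

Consider a sequence $x_n$ of such networks, all with the same $Q$, satisfying

$$
\bar\lambda_n\to\lambda>0,\qquad n(1-\rho_n)\to\alpha\in\mathbb R. \tag{H}
$$

The rates at individual nodes need not converge. Let $X_n(t)=x_n(n^2t)/n$. Let $B$ be a Brownian motion started at $0$, with drift $-\lambda\alpha$ and variance $2\lambda$.

**Theorem 1.** *Assume* (H) *and $x_n(0)=0$. Then $X_n\Rightarrow(\Gamma B)\pi$ in $D([0,\infty),\mathbb R^K)$ with the Skorokhod $J_1$ topology.*

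### Previous work

The model is due to Borst, Proutière and Hegde [2]. Simatos and Tibi [9] studied its fluid limits and showed that a large population spreads over the nodes according to $\pi$. Theorem 1, under the additional assumption $\rho_n\le1$, is the main theorem of Borst and Simatos [3, Theorem 5.1]. Theirs is the only proof I know of. It requires:

- an integral martingale built from the Jordan form of $Q$, and entropy estimates for exit times;
- recurrence of the critical network, proved by Lamperti's criterion;
- a multiscale bound on the time needed to empty the network;
- convergence of large excursions, their lengths and their left endpoints;
- the theorem of Lambert and Simatos [7] that recovers convergence of a process from convergence of its excursions.

Lambert and Simatos [7, §2.2] remark that it is not clear whether classical methods, such as the continuous mapping theorem, can be used for this network.

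### What is new

Section 2 proves Theorem 1 by the continuous mapping method, with none of the five ingredients above. It covers every real $\alpha$, an extension anticipated but not proved in [3, §2.3]. It also shows that, at any load, the population of an initially empty network stays within $O(\log T)$ of an M/M/1 queue on $[0,T]$, in expected supremum norm.

Two observations account for the simplification.

1. Service is wasted only when some node is empty. It is enough to bound the population at those times. Whether and when the whole network empties is irrelevant.
2. The shortage of users at a node is a sum of individual scores with negative equilibrium mean. The mean stays negative if each user's score is replaced by its maximum over a short time window. One product of expectations therefore controls the whole window, and no exit-time estimate is needed.

Comparing the network with an M/M/1 queue and with freely moving users are ideas from [3, 9]. Deducing a reflected limit from state space collapse is the classical strategy of Reiman [8], Bramson [4] and Williams [10]. Lemma 2 is an elementary instance of it. No result from these papers is assumed.

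Section 3 recovers the other heavy-traffic limit theorems of [3]. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

### Construction

Fix a network with $\bar\lambda+\bar\mu\le\kappa$. Take independent Poisson processes $a_k$ and $d_k$ of rates $\lambda_k$ and $\mu_k$, and put $a=\sum_k a_k$ and $d=\sum_k d_k$.

When $a_k$ rings, add a user at node $k$. When $d_k$ rings, remove a uniformly chosen user from node $k$. If that node is empty, call the ring *wasted*. Each user follows an independent $Q$-trajectory, which we continue after the user's removal. This constructs the chain $x$. The trajectories of the initial users are independent of one another and of $(a,d)$.

Let
$$N(t)=|x(t)|,\qquad \ell=\Gamma\big(N(0)+a-d\big).$$
Thus $\ell$ is an M/M/1 queue. It goes up at each ring of $a$, and goes down at each ring of $d$ unless it is zero.

Fix $\varepsilon\in(0,\tfrac12]$. Define the *deficit* of a state, and its running maximum, by
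$$
D(y)=\max_k\Big((1-\varepsilon)|y|-\frac{y_k}{\pi_k}\Big)^+,\qquad D^*(t)=\sup_{u\le t}D(x(u)).
$$
It is immediate that
$$
|y|\le 2D(y)\quad\text{if some }y_k=0. \tag{1}
$$
Since the coordinates of $y-|y|\pi$ sum to zero, we also have
$$
\big\|y-|y|\pi\big\|=2\sum_k\pi_k\Big(|y|-\frac{y_k}{\pi_k}\Big)^+\le 2\varepsilon|y|+2D(y). \tag{2}
$$

### The deficit controls the distance to the M/M/1 queue

**Lemma 2.** *Almost surely, for all $t\ge0$,*
$$
0\le N(t)-\ell(t)\le 2D^*(t),\qquad \|x(t)-\ell(t)\pi\|\le 2\varepsilon\ell(t)+6D^*(t).
$$

*Proof.* The difference $N-\ell$ starts at zero and changes only at rings of $d$. It decreases only when $\ell$ stays at zero, and its new value is then $N\ge0$. It increases only at a wasted ring. At such a time $u$ some node is empty, so by (1) its new value is at most $N(u)\le2D(x(u))$. This proves the first claim. By (2),
$$
\|x-\ell\pi\|\le 2\varepsilon N+2D^*+(N-\ell)=2\varepsilon\ell+2D^*+(1+2\varepsilon)(N-\ell),
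$$
which gives the second. ∎

### The deficit is small

**Lemma 3.** *There are constants $s,h,\theta,C\in(0,\infty)$, depending only on $\varepsilon$, $Q$ and $\kappa$, such that*
$$
\mathbb E^y\sup_{t\le u\le t+h}e^{\theta D(x(u))}\le C\qquad\text{whenever } t\ge s\text{ or }y=0.
$$

*Proof.* For each $k$, give a user at node $j$ the score
$$g_k(j)=1-\varepsilon-\mathbf 1_{\{j=k\}}/\pi_k .$$
Let $Z_k(u)=\sum_j g_k(j)x_j(u)$ be the total score, so that $D(x(u))=\max_k Z_k(u)^+$. The function $g_k$ has $\pi$-mean $-\varepsilon$. Its absolute value and its oscillation are at most $c=1/\min_j\pi_j$.

*One user.* Let $\xi$ be a $Q$-chain, started at $j$ under $\mathbf E_j$, and put
$$G_k(t)=\sup_{t\le u\le t+h}g_k(\xi(u)).$$
The chain jumps in a given window of length $h$ with probability at most $qh$, where $q=\max_j|q_{jj}|$. Hence
$$
\mathbf E_jG_k(s)\le \mathbf E_j\,g_k(\xi(s))+cqh.
$$
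By irreducibility, the first term on the right tends to $-\varepsilon$ as $s\to\infty$. Fix $s$ large and $h$ small so that $\mathbf E_jG_k(s)<0$ for all $j,k$.

Each function $\theta\mapsto\mathbf E_je^{\theta G_k(s)}$ then has value $1$ and negative derivative at zero. We can therefore fix $\theta>0$ such that the numbers $\phi_{jk}(t)=\mathbf E_je^{\theta G_k(t)}$ satisfy
$$
\phi_{jk}(s)\le1\qquad\text{for all }j,k. \tag{3}
$$

*All users.* Let $\xi_1,\dots,\xi_{|y|}$ be the trajectories of the initial users. The sum $Z_k(u)$ differs from $\sum_i g_k(\xi_i(u))$ by at most $a(u)$ added terms and at most $d(u)$ deleted terms. So, for $t\le s$,
$$
\sup_{t\le u\le t+h}Z_k(u)\le\sum_{i=1}^{|y|}\ \sup_{t\le u\le t+h}g_k(\xi_i(u))+c\,(a+d)(s+h).
$$
The terms on the right are independent, and $(a+d)(s+h)$ is Poisson with mean at most $\kappa(s+h)$. Put $A=\exp\big(\kappa(s+h)(e^{\theta c}-1)\big)$. Using $e^{\theta D}\le1+\sum_ke^{\theta Z_k}$, we obtain
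$$
\mathbb E^y\sup_{t\le u\le t+h}e^{\theta D(x(u))}\le 1+A\sum_k\prod_j\phi_{jk}(t)^{y_j}\qquad(t\le s). \tag{4}
$$
Each product equals $1$ if $y=0$, and is at most $1$ if $t=s$, by (3). In both cases the bound holds with $C=1+KA$. The case $t>s$ follows from the case $t=s$ by the Markov property at time $t-s$. ∎

### Conclusion of the proof

Cover $[0,T]$ by at most $1+T/h$ windows of length $h$. Lemma 3 gives $\mathbb E^0e^{\theta D^*(T)}\le C(1+T/h)$. By Jensen's inequality,
$$
\mathbb E^0D^*(T)\le\theta^{-1}\log\big(C(1+T/h)\big). \tag{5}
$$
With Lemma 2, this is the logarithmic approximation announced in Section 1.

Now assume (H). Then $\bar\mu_n\to\lambda$, so a single $\kappa$ serves for all $n$. Moreover,
$$\bar\lambda_n+\bar\mu_n\to2\lambda,\qquad n(\bar\lambda_n-\bar\mu_n)\to-\lambda\alpha.$$
By the functional central limit theorem for Poisson processes, the rescaled walk $(a-d)(n^2\,\cdot)/n$ of the $n$th network converges weakly to $B$. The map $\Gamma$ is $2$-Lipschitz for the supremum norm on each $[0,T]$. Hence
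$$L_n:=\ell_n(n^2\,\cdot)/n\Rightarrow\Gamma B.$$
In particular, the variables $\sup_{t\le T}L_n(t)$ are tight.

For $T,\delta>0$, Lemma 2, (5) and Markov's inequality give
$$
\mathbb P\Big(\sup_{t\le T}\|X_n(t)-L_n(t)\pi\|>2\delta\Big)
\le\mathbb P\Big(\sup_{t\le T}L_n(t)>\frac{\delta}{2\varepsilon}\Big)+\frac{6\log\big(C(1+n^2T/h)\big)}{\theta\delta n}.
$$
Let $n\to\infty$ and then $\varepsilon\to0$. This shows that $X_n-L_n\pi\to0$ in probability, uniformly on compact intervals. Such a perturbation does not change a weak limit [1, Theorem 3.1], so $X_n\Rightarrow(\Gamma B)\pi$. Theorem 1 is proved. ∎

## 3. The other limit theorems

For $\rho_n\le1$, part (a) below is stated without proof in [3, §5]. Parts (b) and (c) contain Theorem 6.1 and Corollary 7.3 of [3]. Let $\mathcal E$ be an exponential variable of mean one.

**Theorem 4.** *Assume* (H).

**(a)** *If $x_n(0)=y_n$ and $y_n/n\to b\pi$ with $b\ge0$, then $X_n\Rightarrow\Gamma(b+B)\,\pi$.*

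**(b)** *If $\alpha>0$, then for large $n$ the network has a unique stationary law. Under that law, $x_n(0)/n\Rightarrow(\mathcal E/\alpha)\pi$, and*
$$\mathbb E\big[(|x_n(0)|/n)^r\big]\to r!/\alpha^r\qquad\text{for every integer }r\ge0.$$

**(c)** *In the setting of* (a) *with $b>0$, the sojourn time $\chi_n$ of a uniformly chosen initial user satisfies $\chi_n/n\Rightarrow b\mathcal E/\lambda$.*

### Proof of (a)

Since $\pi$ is stationary, $\sum_j\pi_j\phi_{jk}(t)$ does not depend on $t$. By (3) it is at most $1$. Using $v\le e^{v-1}$ and $|\phi_{jk}(t)-1|\le e^{\theta c}$, we get
$$
\prod_j\phi_{jk}(t)^{y_j}\le\exp\Big(\sum_j(y_j-|y|\pi_j)\big(\phi_{jk}(t)-1\big)\Big)\le\exp\Big(e^{\theta c}\big\|y-|y|\pi\big\|\Big).
$$
By (4), Lemma 3 therefore holds for all $t$ and $y$ if $C$ is multiplied by this last exponential. For the initial state $y_n$, this adds $\theta^{-1}e^{\theta c}\|y_n-|y_n|\pi\|=o(n)$ to the right side of (5). The rest of the proof of Theorem 1 is unchanged, now with $L_n\Rightarrow\Gamma(b+B)$. ∎

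### Proof of (b)

First fix a network with $0<\rho<1$. Its chain is irreducible.

*Stability.* Positive recurrence is known [6, 9], but it also follows quickly from Lemma 3. By (1), the generator applied to $|y|^2$ is at most
$$-2(\bar\mu-\bar\lambda)|y|+\kappa+4\bar\mu D(y).$$
Lemma 3 bounds $\mathbb E^0D(x(t))$ uniformly in $t$. Dynkin's formula applies because $N(t)\le a(t)$, and it shows that $T^{-1}\int_0^T\mathbb E^0N(t)\,dt$ is bounded in $T$. The time-averaged laws are thus tight, so the chain is positive recurrent.

*A decomposition of the stationary population.* Let $x$ now denote a stationary state, and let $N=|x|$. Averaging Lemma 3 at $t=s$ over the stationary law gives
$$
\mathbb E\,e^{\theta D(x)}\le C. \tag{6}
$$
Put $p_m=\mathbb P(N=m)$, $p_{-1}=0$ and $w_m=\sum_k\mu_k\,\mathbb P(N=m,\ x_k=0)$. As in [3, §6], balancing the flows between levels $m-1$ and $m$ gives
$$
\bar\mu p_m-\bar\lambda p_{m-1}=w_m\qquad(m\ge0).
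$$
Summing over $m$ shows that the numbers $w_m/(\bar\mu-\bar\lambda)$ form the law of a random variable $U$. Multiplying by $z^m$ and summing gives
$$
\mathbb E z^N=\frac{1-\rho}{1-\rho z}\,\mathbb E z^U\qquad(0\le z\le1).
$$
The first factor is the generating function of the geometric variable $\lfloor\mathcal E/\log(1/\rho)\rfloor$. Hence
$$
N\overset{d}{=}\big\lfloor\mathcal E/\log(1/\rho)\big\rfloor+U, \tag{7}
$$
with independent summands. This is a decomposition of the kind familiar from queues with vacations [5]. By (1) and (6),
$$
\mathbb E\,e^{\theta U/2}=\frac1{\bar\mu-\bar\lambda}\sum_k\mu_k\,\mathbb E\big[e^{\theta N/2};\ x_k=0\big]\le\frac{C}{1-\rho}.
$$
Markov's inequality then gives
$$
\mathbb P\Big(\frac{\theta U}{2}\ge\log\frac{C}{1-\rho}+v\Big)\le e^{-v}\qquad(v\ge0). \tag{8}
$$

*The limit.* Assume (H) with $\alpha>0$. By (8), every $L^r$ norm of $U_n$ with $1\le r<\infty$ is $O(\log n)$. Since $n\log(1/\rho_n)\to\alpha$, the right side of (7), divided by $n$, converges to $\mathcal E/\alpha$ in each such $L^r$. This proves convergence of the law of $N_n/n$ and of all its moments.

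Finally, (2) and (6) give
$$
\limsup_{n\to\infty}\frac1n\,\mathbb E\|x_n(0)-N_n\pi\|\le\frac{2\varepsilon}{\alpha}.
$$
As $\varepsilon$ is arbitrary, $x_n(0)/n\Rightarrow(\mathcal E/\alpha)\pi$. ∎

### Proof of (c)

We follow the averaging argument of [3, §7], using the processor-sharing description of the network. Let $\xi_n$ be the chosen user's trajectory, continued for all time, and let $\mathcal E_n$ be its service requirement. Fix $t>0$. Then $\{\chi_n>nt\}=\{S_n<\mathcal E_n\}$, where
$$
S_n=\sum_k\int_0^{nt}\frac{\mu_{n,k}\,\mathbf 1_{\{\xi_n(u)=k\}}}{\max(1,x_{n,k}(u))}\,du.
$$
The limit in (a) is continuous and starts at $b\pi$. Therefore
$$\sup_{u\le nt}\|x_n(u)/n-b\pi\|=\sup_{v\le t/n}\|X_n(v)-b\pi\|\to0$$
in probability. By the ergodic theorem for the finite chain $Q$, we also have $n^{-1}\int_0^{nt}\mathbf 1_{\{\xi_n(u)=k\}}\,du\to\pi_kt$ in probability. Since the $\mu_{n,k}$ are bounded,
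$$
S_n=\sum_k\frac{\mu_{n,k}}{b\pi_k}\,\pi_kt+o_{\mathbb P}(1)=\frac{\lambda t}{b}+o_{\mathbb P}(1).
$$
Each $\mathcal E_n$ is exponential with mean one, so Slutsky's lemma gives $\mathbb P(\chi_n>nt)\to e^{-\lambda t/b}$. ∎
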